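\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{rema}{Remark}

\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\F{{\cal F}}
\def\XX{{\cal X}}
\def\eps{\varepsilon}
\def\one{{\bf 1}}

\title{Convergence in the evolution model with random location deaths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the long-run behaviour of a random system of points, or species, in $[0,1]$. At each step, with probability $p>1/2$, a uniformly distributed point is added. Otherwise a point is removed: with probability $r$ the leftmost one, and with probability $1-r$ the nearest one to the left of a uniform location. Braunsteins and Rolfe introduced this model and conjectured its critical threshold and limiting distribution. We prove both conjectures.

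In particular, we find the almost sure limit of the configuration for arbitrary continuous laws of births and death locations. For uniform laws, we show that the number of species below any level differs from a reflected random walk by $O(\log n)$, which is the correct order, and that return times at the threshold have tails of order $t^{-1/2}$.

We also answer a question of Braunsteins and Rolfe on the model in which the random victim is chosen uniformly from the population. There the critical return times have infinite mean if and only if $p\ge(3-2r)/(4-2r)$.
\end{abstract}

\section{Introduction}
This paper settles the conjectures of~\cite{BR} on the {\em random location deaths} (RLD) process, together with a question from~\cite{BR} on the {\em random population deaths} (RPD) process. Both processes are variants of the model of Guiol, Machado and Schinazi~\cite{GMS}, a tractable relative of the Bak--Sneppen model of evolution~\cite{BS}. In that model, at each step, either a species with a $U[0,1]$ fitness is born (with probability $p>1/2$), or the least fit species dies (with probability $q=1-p$). The number of species below a given fitness is then a reflected random walk, and the surviving fitnesses become uniform on $[q/p,1]$, see~\cite{GMS}. For finer limit theorems see~\cite{BMR}, and for multiple births and deaths see~\cite{MV}.

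In the RLD process a death is directed at the least fit species only with probability $r$. Otherwise it strikes the nearest species to the left of an independent uniform location. The number $L_n(x)$ of species with fitness at most $x$ at time $n$ is no longer a Markov chain, since its transitions depend on the species above $x$. Let $0=B_0<B_1<\dots$ be the times when $L_n(x)=0$, and put
\begin{equation}\label{eqfc}
s=q(1-r),\qquad f_c=\frac{qr}{p-s}.
\end{equation}
It was shown in~\cite[Theorem~4.1]{BR} that all the $B_i$ are a.s.\ finite when $x\le f_c$. The following statements are Conjectures~4.2 and~4.3 of~\cite{BR}.
\begin{itemize}
\item[(C1)] If $x>f_c$, then a.s.\ $L_n(x)=0$ for only finitely many $n$.
\item[(C2)] If $x=f_c$, then $\E(B_{i+1}-B_i)\to\infty$ as $i\to\infty$.
\item[(C3)] If $f_c\le x\le y\le1$, then $n^{-1}(L_n(y)-L_n(x))\to(p-q)\frac{y-x}{1-f_c}$ in probability.
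\end{itemize}
In the RPD process, which goes back to~\cite{CS}, the random victim is instead chosen uniformly among the living species. The analogues of (C1)--(C3) for this process, with threshold $qr/p$, were proved in~\cite{BR}. However, it was left open whether the critical means $\E(B_{i+1}-B_i)$ are in fact infinite~\cite[Remark~3.4]{BR}. We prove (C1) and (C3) in Section~\ref{secgen}, a stronger form of (C2) in Section~\ref{seccrit}, and answer the last question in Section~\ref{secrpd}.

We now give the formal definition, in greater generality than in~\cite{BR}. Fix $p\in(1/2,1)$. Let $F$ and $H$ be distribution functions of two laws on $[0,1]$, where $F$ has no atoms and $H$ has no atoms except possibly at $0$. Let $(\eps_n,Z_n)$, $n\ge1$, be i.i.d.\ pairs in $\{-1,+1\}\times[0,1]$ with
$$
\P(\eps_n=+1,\ Z_n\le x)=pF(x),\qquad \P(\eps_n=-1,\ Z_n\le x)=qH(x),
$$
and let $\F_n$ be the natural filtration. The state $\XX(n)$ is a finite collection of points of $[0,1]$, with $\XX(0)=\emptyset$ unless stated otherwise. If $\eps_n=+1$ (a {\em birth}), we add the point $Z_n$. If $\eps_n=-1$ (a {\em death}), we remove the largest point lying in $[0,Z_n]$. If there is no such point we remove the smallest point of the configuration, and if the configuration is empty nothing happens.

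A death with $Z_n=0$ removes the least fit species, so the RLD process corresponds to
\begin{equation}\label{equnif}
F(x)=x,\qquad H(x)=r+(1-r)x.
\end{equation}

Throughout, $L_n(x)$ is the number of points of $\XX(n)$ in $[0,x]$, and $y^+=\max(y,0)$. We write
$$
\xi_n(x)=\eps_n\one_{\{Z_n\le x\}},\qquad S_n(x)=\sum_{k=1}^n\xi_k(x),\qquad
\Lambda_n(x)=S_n(x)-\min_{0\le m\le n}S_m(x).
$$
Thus $\Lambda_n(x)=(\Lambda_{n-1}(x)+\xi_n(x))^+$ is a reflected random walk. The letters $c$ and $C$ denote positive constants that depend only on the parameters of the model and may change from line to line.

\section{The case of general distributions}\label{secgen}
In this section $F$ and $H$ are arbitrary, subject to the assumptions above. Let
$$
\psi(x)=\E\xi_1(x)=pF(x)-qH(x),\qquad \ell(x)=\Bigl(\min_{x\le y\le1}\psi(y)\Bigr)^+.
$$
The function $\psi$ is continuous on $[0,1]$, with $\psi(0)\le0<\psi(1)$. Hence
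$$
f_c=\max\{x\in[0,1]:\ \psi(x)\le0\}
$$
is well defined, $f_c<1$ and $\psi(f_c)=0$. In the case~\eqref{equnif} we have $\psi(x)=(p-s)x-qr$, so this definition agrees with~\eqref{eqfc}.

We begin with two deterministic inequalities. Call a sequence $1\ge z_{m+1}\ge z_{m+2}\ge\dots\ge z_n\ge x$ a {\em staircase above $x$}, and define
$$
\Delta_{m,n}(x)=\max\sum_{k=m+1}^n\bigl(\xi_k(x)-\xi_k(z_k)\bigr),
$$
where the maximum is over all such staircases, and $\Delta_{n,n}(x)=0$. The sum equals the number of deaths minus the number of births among the steps with $x<Z_k\le z_k$. Any staircase can be prolonged by the value $x$, so $\Delta_{m,n}(x)$ is non-negative and non-decreasing in $n$.

\begin{prop}\label{propsand}
For any finite initial configuration and all $x\in[0,1]$,
\begin{itemize}
\item[(a)] $L_n(x)\le(L_{n-1}(x)+\xi_n(x))^+$; in particular, $L_n(x)\le\Lambda_n(x)$ if $\XX(0)=\emptyset$;
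\item[(b)] $L_n(x)\ge L_m(x)+S_n(x)-S_m(x)-\Delta_{m,n}(x)$ whenever $0\le m\le n$.
\end{itemize}
\end{prop}

\begin{proof}
The rules of the process give
\begin{equation}\label{eqrec}
L_n(x)=\begin{cases}
L_{n-1}(x)+\one_{\{Z_n\le x\}},&\eps_n=+1;\\
(L_{n-1}(x)-1)^+,&\eps_n=-1,\ Z_n\le x;\\
\bigl(\min\{L_{n-1}(x),\,L_{n-1}(Z_n)-1\}\bigr)^+,&\eps_n=-1,\ Z_n>x.
\end{cases}
\end{equation}
Only the last line needs a comment. If $(x,Z_n]$ contains a point, then the victim lies in this interval, and $L_{n-1}(Z_n)-1\ge L_{n-1}(x)$. Otherwise $L_{n-1}(Z_n)=L_{n-1}(x)$, and the victim lies in $[0,x]$ unless $L_{n-1}(x)=0$.

Part (a) follows from~\eqref{eqrec} and induction. For (b), note that in each of the three cases
$$
L_n(x)\ge L_{n-1}(z_n)+\xi_n(z_n)
$$
for some $z_n\ge x$, namely $z_n=x$ or $z_n=Z_n$. Apply the same inequality to $L_{n-1}(z_n)$, and continue down to time $m$. This produces a staircase above $x$ such that
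$$
L_n(x)\ge L_m(z_{m+1})+\sum_{k=m+1}^n\xi_k(z_k).
$$
Since $L_m(z_{m+1})\ge L_m(x)$, part (b) follows.
\end{proof}

\begin{rema}
Matching a death to the nearest available point on its left is the greedy rule for up-right matching, familiar from the analysis of bin packing~\cite{KLM,Shor}. Bounding the number of unmatched points by a discrepancy over monotone regions is a classical idea in that subject. Proposition~\ref{propsand}(b) is a version of it that also allows for the removals of the least fit species.
\end{rema}

We can now describe the limiting configuration.

\begin{thm}\label{thmgen}
With probability one,
\begin{itemize}
\item[(a)] $\sup_{0\le x\le1}|n^{-1}L_n(x)-\ell(x)|\to0$ as $n\to\infty$;
\item[(b)] $L_n(x)=0$ infinitely often for every $x\le f_c$, and only finitely often for every $x>f_c$.
\end{itemize}
\end{thm}

\begin{proof}
Fix $x$, and let $y$ minimize $\psi$ on $[x,1]$. By Proposition~\ref{propsand}(a), $L_n(x)\le L_n(y)\le\Lambda_n(y)$. The strong law gives $\Lambda_n(y)/n\to\psi(y)^+$, so $\limsup L_n(x)/n\le\ell(x)$ a.s. For the opposite inequality we need the following statement.

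\begin{lemma}\label{lemlln}
For each $x$, a.s.
$$
\liminf_{n\to\infty}\frac1n\bigl(S_n(x)-\Delta_{0,n}(x)\bigr)\ge\min_{x\le y\le1}\psi(y).
$$
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemlln}]
The expression in brackets is the minimum of $\sum_{k=1}^n\xi_k(z_k)$ over staircases above $x$. Fix $\delta>0$, and choose $0=y_0<\dots<y_J=1$ so that $pF+qH$ increases by at most $\delta$ between consecutive points. Put
$$
\xi_k^{(j)}=\one_{\{\eps_k=+1,\,Z_k\le y_{j-1}\}}-\one_{\{\eps_k=-1,\,Z_k\le y_j\}}.
$$
For $z\in[y_{j-1},y_j]$ we have $\xi_k(z)\ge\xi_k^{(j)}$ and $\E\xi_k^{(j)}\ge\psi(z)-\delta$.

A staircase is monotone, so $\{1,\dots,n\}$ splits into at most $J$ intervals, on each of which $z_k$ stays in a different cell $[y_{j-1},y_j]$. Therefore, for every staircase above $x$,
$$
\sum_{k=1}^n\xi_k(z_k)\ge n\Bigl(\min_{x\le y\le 1}\psi(y)-\delta\Bigr)
-2\sum_{j=1}^J\max_{m\le n}\Bigl|\sum_{k=1}^m\bigl(\xi_k^{(j)}-\E\xi_k^{(j)}\bigr)\Bigr|.
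$$
The last term does not depend on the staircase, and it is $o(n)$ a.s.\ by the strong law. It remains to let $\delta\to0$.
\end{proof}

By Lemma~\ref{lemlln}, Proposition~\ref{propsand}(b) with $m=0$, and $L_n(x)\ge0$, we obtain $\liminf L_n(x)/n\ge\ell(x)$. Thus a.s.\ $L_n(x)/n\to\ell(x)$ for all rational $x\in[0,1]$. The functions $L_n$ are non-decreasing and $\ell$ is continuous, so the convergence is uniform. This proves (a).

If $x>f_c$, then $\ell(x)>0$, so $L_n(x)\to\infty$ by (a). If $x\le f_c$, then $L_n(x)\le\Lambda_n(f_c)$. The walk $S_n(f_c)$ has bounded centred steps, so it is either identically zero or a.s.\ unbounded below. In both cases $\Lambda_n(f_c)=0$ infinitely often.
\end{proof}

\begin{corollary}
For the RLD process, (C1) and (C3) hold. The convergence in (C3) is almost sure and uniform in $x$ and $y$.
\end{corollary}
\begin{proof}
In the case~\eqref{equnif}, $\ell(x)=(p-s)(x-f_c)^+$ and $p-s=(p-q)/(1-f_c)$.
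\end{proof}

\begin{rema}
For general laws the limit can have gaps. Let $p=2/3$, let $F$ be uniform on $[0,1]$, and let $H$ be uniform on $[1/2,3/4]$. Then $\ell$ has slope $2/3$ on $[0,1/4]$ and on $[3/4,1]$, and is constant in between. So only $o(n)$ species live in $(1/4,1/2)$, even though no death location ever falls there.
\end{rema}

\section{The case of uniform distributions}\label{secunif}
In this section and the next we assume~\eqref{equnif}. Here the upper bound in Proposition~\ref{propsand} turns out to be accurate at all levels simultaneously.

\begin{thm}\label{thmlog}
There is a non-random $C$ such that a.s., for all sufficiently large $n$,
$$
0\le\Lambda_n(x)-L_n(x)\le C\log n\qquad\text{for all }x\in[0,1].
$$
\end{thm}

The reason is that on $(0,1]$ births have density $p$, whereas deaths have the smaller density $s$. A fixed staircase is therefore exponentially unlikely to enclose many more deaths than births. The margin between $p$ and $s$ also lets us round staircases to a geometric grid, in both time and space, after which only polynomially many of them remain.

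Fix $\rho\in(1,2]$ such that $\rho^3s\le p$.

\begin{lemma}\label{lemtail}
There is a constant $A$ such that, for all integers $t\ge2$ and all $u\ge0$,
$$
\P\Bigl(\sup_{0\le x\le1}\Delta_{0,t}(x)\ge A\log t+u\Bigr)\le\rho^{-u}.
$$
\end{lemma}

\begin{proof}
Let $d_0=\lceil2/(\rho-1)\rceil$ and $d_i=\lfloor\rho d_{i-1}\rfloor$, so that
$$
\tfrac{1+\rho}2\,d_{i-1}\le d_i\le\rho d_{i-1}.
$$
Split $\{1,\dots,t\}$ into consecutive blocks $I_0,\dots,I_K$, with $|I_i|=d_i$ for $i<K$ and $1\le|I_K|\le d_K$. Let
$$
{\cal G}=\{0\}\cup\{\rho^j/t:\ j=0,1,\dots;\ \rho^j\le t\}.
$$
Both $K$ and $|{\cal G}|$ are at most $C\log t$.

Take any $x$ and any staircase $z_1\ge\dots\ge z_t$ above $x$. Put $g=\lceil tx\rceil/t$. For $0\le i<K$, let $\eta_i$ be the largest element of ${\cal G}$ not exceeding $(z_{\max I_i}-g)^+$. The sequence $\eta=(\eta_i)$ is non-increasing, $g+\eta_i\le1$, and $z_{\max I_i}\le g+\rho\eta_i+1/t$. Consequently,
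\begin{align*}
(x,z_k]&\supseteq U_i:=(g,\ g+\eta_i]&&\text{for }k\in I_i,\\
(x,z_k]&\subseteq V_i:=(g-1/t,\ g+\rho\eta_i+1/t]\cap(0,1]&&\text{for }k\in I_{i+1}.
\end{align*}
Let $N$ be the number of births with $k\in I_i$ and $Z_k\in U_i$ for some $i<K$. Let $D$ be the number of deaths with $k\in I_{i+1}$ and $Z_k\in V_i$ for some $i<K$. There are at most $d_0$ deaths in $I_0$, so
$$
\sum_{k=1}^t\bigl(\xi_k(x)-\xi_k(z_k)\bigr)\le d_0+D-N,
$$
and the right-hand side depends on $x$ and the staircase only through $(g,\eta)$.

Now fix a non-random pair $(g,\eta)$ of this form, and write $\Sigma=\sum_{i<K}d_i\eta_i$. Then
$$
\E N=p\Sigma,\qquad \E D\le s\sum_{i<K}|I_{i+1}|\Bigl(\rho\eta_i+\frac2t\Bigr)\le\rho^2s\Sigma+2s.
$$
The variable $D-N$ is a sum of independent terms with values in $\{-1,0,1\}$. Applying $1+y\le e^y$ to each factor of its generating function gives
\begin{align*}
\E\rho^{D-N}&\le\exp\bigl\{(\rho-1)\E D-(1-\rho^{-1})\E N\bigr\}\\
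&\le\exp\bigl\{(1-\rho^{-1})(\rho^3s-p)\Sigma+2(\rho-1)s\bigr\}\le e^2.
\end{align*}

There are at most $t+1$ values of $g$, and at most $2^{K+|{\cal G}|}$ non-increasing sequences $\eta$. So there are at most $t^C$ pairs. By Markov's inequality and the union bound,
$$
\P\Bigl(\sup_x\Delta_{0,t}(x)\ge d_0+y\Bigr)\le e^2t^C\rho^{-y}\qquad\text{for }y>0,
$$
and the lemma follows by taking $A$ large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmlog}]
For each $x$ there is an $m\le n$ with $\Lambda_n(x)=S_n(x)-S_m(x)$. Hence, by Proposition~\ref{propsand},
$$
0\le\Lambda_n(x)-L_n(x)\le\max_{m<n}\ \sup_y\Delta_{m,n}(y).
$$
The function $\Delta_{m,n}$ has the same law as $\Delta_{0,n-m}$, and $\Delta_{0,n-m}\le\Delta_{0,n}$. By Lemma~\ref{lemtail}, the right-hand side exceeds $(A+3/\log\rho)\log n$ with probability at most $n\cdot n^{-3}$. The Borel--Cantelli lemma completes the proof.
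\end{proof}

\begin{rema}
The order $\log n$ cannot be improved when $r<1$. Fix $x\in(f_c,1)$. By Theorem~\ref{thmgen}, $L_n(x)$ is eventually positive, and from then on $\Lambda_n(x)-L_n(x)$ is non-decreasing.

The locations $Z_k$ that fall in $(x,1]$ are i.i.d.\ uniform, and each is independently a death with probability $s/(p+s)$. If such a death lies below all the earlier ones among these locations, then $(x,Z_k]$ is empty, and the difference increases by one. The number of lower records among $n$ i.i.d.\ continuous variables is a.s.\ asymptotic to $\log n$, see~\cite{Renyi}. Therefore, a.s.
$$
\liminf_{n\to\infty}\frac{\Lambda_n(x)-L_n(x)}{\log n}\ge\frac s{p+s}.
$$
\end{rema}

Theorem~\ref{thmlog} transfers the limit theorems for reflected random walks to the RLD process. For $r=1$, results of this kind were obtained in~\cite{BMR}.

\begin{corollary}
\begin{itemize}
\item[(a)] If $x>f_c$, then $n^{-1/2}(L_n(x)-n\psi(x))$ converges in law to a centred normal variable with variance $px+qH(x)-\psi(x)^2$.
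\item[(b)] If $r>0$ and $y\in{\mathbb R}$, then $\bigl(n^{-1/2}L_{\lfloor nt\rfloor}(f_c+yn^{-1/2})\bigr)_{t\ge0}$ converges in law to a Brownian motion with drift $(p-s)y$ and variance parameter $2pf_c$, started and reflected at $0$.
\end{itemize}
\end{corollary}
\begin{proof}
By Theorem~\ref{thmlog} we may replace $L$ with $\Lambda$. In (a), $\inf_mS_m(x)$ is a.s.\ finite, so the central limit theorem for $S_n(x)$ applies. In (b), the steps have mean $(p-s)yn^{-1/2}$ and variance tending to $2pf_c$. The claim follows from Donsker's theorem for triangular arrays and the continuity of the reflection map.
\end{proof}

\section{Infinite mean return times at the threshold}\label{seccrit}
In this section $x=f_c$, and we omit this argument from the notation. We assume that $r>0$. This is necessary for (C2), since for $r=0$ we have $f_c=0$ and $B_i=i$. By Theorem~\ref{thmgen}, all the $B_i$ are a.s.\ finite.

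\begin{thm}\label{thmcrit}
Suppose that $r\in(0,1]$. For all integers $i\ge0$ and $t\ge1$, a.s.
$$
\frac c{\sqrt t}\le\P(B_{i+1}-B_i>t\mid\F_{B_i})\le\frac C{\sqrt t}.
$$
In particular, $\E(B_{i+1}-B_i)=\infty$ for every $i$, and (C2) holds.
\end{thm}

The idea is that $L_n$ is a martingale up to a logarithmic correction. An excursion from height $h$ typically lasts for a time of order $h^2$, so the correction costs only $O(\log h)$. For large $h$ this is less than the initial height, and a second moment argument applies. Studying survival through the mean of the killed walk is a standard device for walks with a moving boundary, see e.g.~\cite{DSW}.

We first record a well-known estimate.

\begin{claim}\label{claimwalk}
Let $S_n$ be a random walk started at $0$, whose steps equal $+1$ and $-1$ with probability $\alpha>0$ each, and $0$ otherwise. Let $T_h=\min\{n:\ h+S_n=0\}$. Then $\P(T_h>t)\le C_0h/\sqrt t$ for all integers $h,t\ge1$, where $C_0=C_0(\alpha)$.
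\end{claim}
\begin{proof}
By the reflection principle, $\P(T_h>t)=\P(-h<S_t\le h)$. By the local limit theorem, $\max_j\P(S_t=j)=O(t^{-1/2})$.
\end{proof}

The walk $S_n=S_n(f_c)$ is of this form, with $\alpha=pf_c=qH(f_c)$.

\begin{lemma}\label{lemsurv}
Start the process from any finite configuration with $L_0=h\ge1$, and let $\tau=\min\{n:\ L_n=0\}$. Then $\tau\le T_h$. Moreover, there is an $h_0$ such that, for every initial configuration with $h=h_0$,
$$
\P(\tau>t)\ge c/\sqrt t\qquad\text{for all }t\ge1.
$$
\end{lemma}

\begin{proof}
By Proposition~\ref{propsand},
\begin{equation}\label{eqtwo}
h+S_n-\Delta_{0,n}\le L_n\le h+S_n\qquad\text{for }n\le\tau.
\end{equation}
The right-hand inequality gives $\tau\le T_h$.

Let $A'=A+2/\log\rho$ and $\Theta=\sup_{t\ge2}(\Delta_{0,t}-A'\log t)^+$. By Lemma~\ref{lemtail},
$$
\P(\Theta>u)\le\rho^{-u}\sum_{t\ge2}t^{-2}\le\rho^{-u},
$$
so $\E\Theta\le C$. Since $\Delta_{0,n}$ is non-decreasing in $n$,
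$$
\Delta_{0,\tau\wedge t}\le\Theta+A'\log(T_h+2).
$$
Claim~\ref{claimwalk} gives $\E(T_h+2)^{1/4}\le C\sqrt h$. Hence $\E\log(T_h+2)\le2\log h+C$ by Jensen's inequality.

Now $\E S_{\tau\wedge t}=0$ by optional stopping, and $L_\tau=0$. So~\eqref{eqtwo} yields
$$
\E[L_t;\,\tau>t]=\E L_{\tau\wedge t}\ge h-2A'\log h-C.
$$
Fix $h=h_0$ so large that the right-hand side is at least $1$. This choice does not depend on $t$ or on the initial configuration.

The process $(h_0+S_n)^2-2\alpha n$ is a martingale. By~\eqref{eqtwo} and Claim~\ref{claimwalk},
$$
\E[L_t^2;\,\tau>t]\le\E(h_0+S_{t\wedge T_{h_0}})^2=h_0^2+2\alpha\E(t\wedge T_{h_0})\le C\sqrt t.
$$
By the Cauchy--Schwarz inequality,
$$
\P(\tau>t)\ge\frac{(\E[L_t;\,\tau>t])^2}{\E[L_t^2;\,\tau>t]}\ge\frac c{\sqrt t}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmcrit}]
We use the strong Markov property at $B_i$. The event $\{B_{i+1}-B_i>t\}$ requires a birth in $[0,f_c]$ at the next step, followed by an excursion from height $1$ that lasts more than $t-1$ steps. The upper bound thus follows from $\tau\le T_1$ and Claim~\ref{claimwalk}.

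For the lower bound, the $h_0$ steps after $B_i$ are all births in $[0,f_c]$ with probability $\alpha^{h_0}$. On this event Lemma~\ref{lemsurv} applies at time $B_i+h_0$. Summing the lower bound over $t$ shows that the mean is infinite.
\end{proof}

\begin{rema}
The proofs of Theorems~\ref{thmlog} and~\ref{thmcrit} remain valid for $F(x)=x$ and any $H$ such that $q(H(y)-H(x))\le s(y-x)$ for some $s<p$ and all $0\le x<y\le1$. In Theorem~\ref{thmcrit} the condition $r>0$ is then replaced by $H(0)>0$.
\end{rema}

\section{Return times for random population deaths}\label{secrpd}
We now turn to the RPD process, again started from the empty configuration. At each step, with probability $p$ a $U[0,1]$ point is added; with probability $qr$ the smallest point is removed; and with probability $s=q(1-r)$ a uniformly chosen point is removed. Removals from an empty configuration have no effect.

Let $M_n$ be the total number of points and $L_n$ the number of points in $[0,qr/p]$, where $qr/p$ is the threshold found in~\cite{BR}. As before, $B_0<B_1<\dots$ are the zeros of $L_n$. Put
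$$
v=p-q,\qquad \kappa=\frac sv.
$$

\begin{thm}\label{thmrpd}
Suppose that $r\in(0,1]$. For each $i\ge0$ there are constants $0<c_i\le C_i<\infty$ such that
$$
c_i\,t^{-\kappa-1/2}\le\P(B_{i+1}-B_i>t)\le C_i\,t^{-\kappa-1/2},\qquad t=1,2,\dots.
$$
Consequently, $\E(B_{i+1}-B_i)$ is infinite for every $i$ if $p\ge\frac{3-2r}{4-2r}$, and finite for every $i$ otherwise.
\end{thm}

The pair $(M_n,L_n)$ is a Markov chain. When $L_n\ge1$,
\begin{equation}\label{eqrpd}
\begin{split}
\P(L_{n+1}=L_n+1\mid\F_n)&=qr,\\
\P(L_{n+1}=L_n-1\mid\F_n)&=qr+sL_n/M_n,
\end{split}
\end{equation}
and otherwise $L_{n+1}=L_n$. Since $M_n$ grows like $vn$, the drift is close to $-\kappa L_n/n$; walks with time-dependent drifts of this type were studied in~\cite{MenV}. Unlike the correction in Section~\ref{seccrit}, this drift changes the exponent. It is $n^\kappa L_n$, rather than $L_n$, that is nearly a martingale.

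\begin{lemma}\label{lemrpd}
Start the chain from $(M_0,L_0)=(m,1)$, where $m\ge1$. Let $\tau=\min\{n:\ L_n=0\}$ and $\pi_n=\P(\tau>n)$. Then
\begin{itemize}
\item[(a)] $\pi_n\le Cm^\kappa(n+1)^{-\kappa-1/2}$ for all $m\ge1$ and $n\ge0$;
\item[(b)] there is an $m_0$ such that, for $m=m_0$, we have $\pi_n\ge c(n+1)^{-\kappa-1/2}$ for all $n\ge0$.
\end{itemize}
\end{lemma}
The proof is a calculation with the first two moments, which we give in the Appendix.

\begin{proof}[Proof of Theorem~\ref{thmrpd}]
We prove the upper bound by induction on $i$, together with $\E B_i^\kappa<\infty$ and $B_i<\infty$ a.s. The last two statements are trivial for $B_0=0$; suppose that they hold for $B_i$.

The event $\{B_{i+1}-B_i>t\}$ requires a birth in $[0,qr/p]$ at time $B_i+1$, after which the state is $(M_{B_i}+1,1)$. Since $M_{B_i}\le B_i$, Lemma~\ref{lemrpd}(a) gives
$$
\P(B_{i+1}-B_i>t)\le C\,\E(B_i+1)^\kappa\;t^{-\kappa-1/2}.
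$$
This is the required bound. It also shows that $B_{i+1}$ is a.s.\ finite and has a finite moment of order $\kappa$, which completes the induction.

For the lower bound, consider the following event of positive probability. The first $i$ steps are deaths, the next step is a birth in $[0,qr/p]$, and the following $m_0-1$ steps are births in $(qr/p,1]$. On this event $B_i=i$, and the chain reaches $(m_0,1)$ before time $B_{i+1}$. Now apply Lemma~\ref{lemrpd}(b).

Finally, $\sum_tt^{-\kappa-1/2}$ diverges if and only if $\kappa\le1/2$. This means $2q(1-r)\le p-q$, which is equivalent to $p\ge(3-2r)/(4-2r)$.
\end{proof}

\section{Appendix: The calculations for the proof of Lemma~\ref{lemrpd}}
Put
$$
t_n=n+\frac mv,\qquad e_n=\E[L_n;\,\tau>n],\qquad w_n=\E[L_n^2;\,\tau>n].
$$
Note that $L_n\le n+1\le t_n$, and that $\sum_nt_n^{-4/3}\le Ct_0^{-1/3}\le C$. The constants do not depend on $m$ until we fix $m=m_0$ in the last step.

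\subsubsection*{Replacing $M_n$ by its mean}
On $\{\tau>n\}$ the configuration has never been empty, so $M_n=m+W_n$, where $W_n$ is the number of birth steps minus the number of death steps. Let
$$
G_n=\bigl\{|W_n-vn|\le vt_n^{2/3}/2\bigr\}.
$$
By Hoeffding's inequality, $\P(G_n^c)\le2\delta_n$, where $\delta_n=\exp(-v^2t_n^{1/3}/8)$.

On $G_n\cap\{\tau>n\}$ we have $|vt_n/M_n-1|\le t_n^{-1/3}$. On the rest of $\{\tau>n\}$, both $L_n^j/M_n$ and $L_n^j/t_n$ are at most $t_n$ for $j=1,2$. Hence, for $j=1,2$,
\begin{equation}\label{eqreplace}
\Bigl|\,s\,\E\Bigl[\frac{L_n^j}{M_n};\,\tau>n\Bigr]-\frac\kappa{t_n}\E[L_n^j;\,\tau>n]\Bigr|
\le\kappa t_n^{-4/3}\E[L_n^j;\,\tau>n]+Ct_n\delta_n.
\end{equation}
We shall also use the elementary estimates
\begin{equation}\label{eqelem}
\Bigl|\Bigl(\frac{t_{n+1}}{t_n}\Bigr)^{j\kappa}\Bigl(1-\frac{j\kappa}{t_n}\Bigr)-1\Bigr|\le Ct_n^{-2},
\qquad t_{n+1}^{j\kappa}\,t_n\delta_n\le Ct_n^{-4/3}.
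\end{equation}

\subsubsection*{The first moment}
Since $L_{n+1}=0$ on $\{\tau=n+1\}$, it follows from~\eqref{eqrpd} that
$$
e_{n+1}=e_n-s\,\E[L_n/M_n;\,\tau>n].
$$
Let $u_n=t_n^\kappa e_n$, so that $u_0=t_0^\kappa\ge1$. By~\eqref{eqreplace} and~\eqref{eqelem},
$$
|u_{n+1}-u_n|\le Ct_n^{-4/3}(u_n+1).
$$
Iterating, we get $u_n+1\le C(u_0+1)\le 2Cu_0$. Substituting this back and summing gives $|u_n-u_0|\le Ct_0^{-1/3}u_0$. Consequently, there is an $m_0$ such that
\begin{equation}\label{eqfirst}
e_n\le C\Bigl(\frac{t_0}{t_n}\Bigr)^\kappa\ \text{ for all }m,\qquad
e_n\ge\frac12\Bigl(\frac{t_0}{t_n}\Bigr)^\kappa\ \text{ for }m=m_0.
\end{equation}

\subsubsection*{Proof of (a)}
Consider the walk that goes up at each birth in $[0,qr/p]$ and down at each step of the type ``remove the smallest point''. This is the walk of Claim~\ref{claimwalk} with $\alpha=qr$. Up to time $\tau$, its increments are at least those of $L_n$. By the Markov property at time $n\ge1$ and~\eqref{eqfirst},
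$$
\pi_{2n}\le\frac{C_0e_n}{\sqrt n}\le Cm^\kappa n^{-\kappa-1/2}.
$$
Since $\pi_n$ is non-increasing and at most $1$, part (a) follows.

\subsubsection*{The second moment and the proof of (b)}
By~\eqref{eqrpd}, on $\{\tau>n\}$ we have
$$
\E[L_{n+1}^2-L_n^2\mid\F_n]\le-2sL_n^2/M_n+1.
$$
Hence $w_{n+1}\le w_n-2s\,\E[L_n^2/M_n;\,\tau>n]+\pi_n$. Let $Q_n=t_n^{2\kappa}w_n$. By~\eqref{eqreplace} and~\eqref{eqelem},
$$
Q_{n+1}+1\le(1+Ct_n^{-4/3})(Q_n+1)+t_{n+1}^{2\kappa}\pi_n.
$$
Now fix $m=m_0$, so that $t_n$ is comparable to $n+1$. Iterating and using part (a), we obtain
$$
Q_n\le C\Bigl(1+\sum_{k<n}(k+1)^{\kappa-1/2}\Bigr)\le C(n+1)^{\kappa+1/2},
$$
that is, $w_n\le C(n+1)^{1/2-\kappa}$. By the Cauchy--Schwarz inequality and~\eqref{eqfirst},
$$
\pi_n\ge\frac{e_n^2}{w_n}\ge c\,\frac{(n+1)^{-2\kappa}}{(n+1)^{1/2-\kappa}}=c(n+1)^{-\kappa-1/2}.
$$
This completes the proof of Lemma~\ref{lemrpd}.\qed

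\end{document}
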